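\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=20mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\vd}{\mathbf d}
\newcommand{\vD}{\mathbf D}
\newcommand{\vU}{\mathbf U}
\newcommand{\vX}{\mathbf X}
\newcommand{\vY}{\mathbf Y}
\newcommand{\vx}{\mathbf x}
\newcommand{\vy}{\mathbf y}
\newcommand{\iP}{\mathcal P}
\newcommand{\Tu}{T_{\cup}}
\newcommand{\Tc}{T_{\mathrm{conv}}}
\DeclareMathOperator{\conv}{conv}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{Exa}{Example}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}

\title{On Correlated Sources over Discrete Asynchronous\\ Multiple Access Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
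\maketitle

\begin{abstract}
Lossless transmission of correlated sources over a discrete memoryless multiple access channel is studied when the senders do not know their delays. For every source, channel and number of senders, a single letter coding theorem is proved in both the mildly and the totally asynchronous case: separate source and channel coding is optimal. Such a theorem was previously available for Gaussian channels. The main result identifies exactly those delay systems with delays $o(n)$ for which separation always holds. With $b$ possible delays per sender, joint coding gains $O(\frac{\log b}{b})$, and the order $\frac1b$ is attained. In contrast, the binary Gel'fand--Pinsker channel with unknown delay is shown to keep capacity $\frac12$, however many delays are possible.
\end{abstract}

\section{Introduction}

Slepian and Wolf \cite{SW} determined the rates at which two correlated sources $U_1,U_2$ can be compressed by separate encoders. Their codes can be combined with the codes of Ahlswede \cite{Ahl} and Liao \cite{Liao} for a multiple access channel (MAC). This delivers $\tau$ source symbols per channel use, provided that
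\begin{align}
\tau H(U_1|U_2)&\le I(X_1\wedge Y|X_2,Q)\notag\\
\tau H(U_2|U_1)&\le I(X_2\wedge Y|X_1,Q)\notag\\
\tau H(U_1,U_2)&\le I(X_1,X_2\wedge Y|Q)\label{sep}
\end{align}
for some inputs $X_1,X_2$ that are conditionally independent given $Q$. Cover, El Gamal and Salehi \cite{CES} showed that \eqref{sep} is not necessary, since the correlation of the sources can be passed on to the inputs. Dueck \cite{Dueck} showed that their improved condition is not necessary either. No single letter solution is known for synchronous senders; see \cite{KU} for outer bounds.

These joint codes require the senders to know which of their symbols meet in the channel. In an asynchronous MAC (AMAC) they do not. For independent messages, Cover, McEliece and Posner \cite{CMP} proved that delays $o(n)$, where $n$ is the blocklength, leave the capacity region unchanged. Under total asynchronism, the time sharing variable $Q$ is lost (Poltyrev \cite{Pol}, Hui and Humblet \cite{HH}). Farkas and K\'oi \cite{FK} treated arbitrary delay distributions. Their converse averages a Fano bound over the delays, so that the delay distribution decides which dependence between the inputs remains useful.

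Less is known for correlated sources. Separation is optimal for the Gaussian MAC with unknown phases \cite{AKC}. The closest work to ours is that of Saffar, Badiei Khuzani and Mitran \cite{SM,SKM}. They proved separation for the Gaussian MAC when the maximal delay tends to infinity and is $o(n)$, and for a relay extension under conditions on the gains. Their argument uses the Fourier transform and the entropy maximizing property of the Gaussian distribution, so it is tied to that channel. For discrete channels with bounded delays, Yemini, Somekh-Baruch and Leshem \cite{YSL1} gave bounds and a multi-letter formula when one sender knows the message of the other. Matsuta and Uyematsu \cite{MU} studied a different model, with delayed sampling of the sources and noiseless links. To our knowledge, the transmission of correlated sources over a general discrete AMAC has remained open.

This paper solves that problem for the two classical kinds of asynchronism. For two mildly asynchronous senders, \eqref{sep} is necessary and sufficient. For totally asynchronous ones the same holds with constant $Q$. Both results are proved for any number of senders. The main result, Theorem \ref{short}, is more precise. For delays $o(n)$, separation holds for all sources and channels if and only if the possible delay vectors cannot be covered by boundedly many equations $d_l-d_k=\delta$.

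Section 2 describes the model. Section 3 contains a general converse, and Section 4 the direct part. Sections 5, 6 and 7 treat totally asynchronous senders, short delays and bounded delays. Section 8 shows that dependence can survive unknown delays if one of the signals need not be decoded, and determines a capacity that was only bounded in \cite{YSL2}.

Our converses extend the averaging over delays of \cite{FK} to dependent codewords. To remove the dependence we reveal a sparse random set of input symbols. This device is related to Ahlswede's wringing \cite{wring} and to the conditioning lemmas of Montanari \cite{Mon} and of Raghavendra and Tan \cite{RT}. The form needed here is proved in full.

\section{Model of source-channel coding for the AMAC}

Logarithms are to the base 2. We write $[K]=\{1,\dots,K\}$, where $K\ge2$, and for $S\subset[K]$ we put $S^c=[K]\setminus S$ and $R(S)=\sum_{k\in S}R_k$. The channel is a stochastic matrix $W:\mathcal X_1\times\dots\times\mathcal X_K\to\mathcal Y$ with finite alphabets. The source emits independent copies of $(U_1,\dots,U_K)$, which takes values in a finite set $\mathcal U=\mathcal U_1\times\dots\times\mathcal U_K$. No $U_k$ is constant. Sender $k$ observes the $k$-th component. Delays, decoders and errors are modelled as in \cite{FK}.

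\begin{Def}
An $(m,n)$ code has encoders $f_k:\mathcal U_k^m\to\mathcal X_k^n$, $k\in[K]$. The source is cut into blocks $\vU_j=(\vU_{1,j},\dots,\vU_{K,j})$ of length $m$, $j\in\mathbb Z$. Sender $k$ transmits $(X_{k,jn},\dots,X_{k,jn+n-1})=f_k(\vU_{k,j})$.
\end{Def}

\begin{Def}
A delay system assigns to each $n$ a random vector $\vD(n)\in\{0,\dots,n-1\}^K$, independent of the source. Given $\vD(n)=\vd$, the outputs $Y_t$, $t\in\mathbb Z$, are produced memorylessly by $W$ from the inputs
\[X^{\vd}_t=(X_{1,t+d_1},\dots,X_{K,t+d_K}).\]
The components of $X^{\vd}_t$ with index in $S$ form $X^{\vd}_{S,t}$.
\end{Def}

An informed infinite decoder estimates $\vU_0$ from $\vd$ and all outputs. An uninformed $L$-block decoder, with $L$ fixed, uses only $Y_{-Ln},\dots,Y_{Ln}$. The other blocks are estimated by shifts of the same rule. Let $e(\vd)$ be the probability of a wrong estimate given $\vD(n)=\vd$. The average error is $\E\,e(\vD(n))$, and the maximal error is the largest $e(\vd)$ over the support of $\vD(n)$.

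\begin{Def}
A number $\tau$ is achievable if for every $\eps>0$ there are $(m,n)$ codes with arbitrarily large $n$, with $m\ge(\tau-\eps)n$ and with error at most $\eps$. The supremum of the achievable $\tau$ is the transmission capacity $T$.
\end{Def}

\begin{Rem}
Our converses allow informed infinite decoders, and our codes use uninformed $L$-block decoders. Hence all results hold for either decoder. They also hold for either error criterion, if the matching half of the next definition is used.
\end{Rem}

\begin{Def}\label{diffuse}
An alignment is a triple $(k,l,\delta)$ with $1\le k<l\le K$ and $\delta\in\mathbb Z$. It covers $\vd$ if $d_l-d_k=\delta$. A set of delay vectors is scattered if no alignment covers two of its elements. A delay system is called
\begin{itemize}
\item short, if all components of $\vD(n)$ are at most $b_n$, where $b_n/n\to0$;
\item diffuse for maximal error, if for each $a$ and all large $n$, no $a$ alignments cover the support of $\vD(n)$;
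\item diffuse for average error, if for each $a$ there is $\beta>0$ such that, for all large $n$, any $a$ alignments leave $\vD(n)$ uncovered with probability at least $\beta$.
\end{itemize}
\end{Def}

\begin{Exa}\label{mild}
Let $\vD(n)$ be uniform on $\{0,\dots,b_n\}^K$, with $b_n\to\infty$ and $b_n/n\to0$. This is the mildly asynchronous case, the regime of \cite{CMP,SKM}. An alignment has probability at most $1/(b_n+1)$, so the system is short and diffuse.
\end{Exa}

\begin{Exa}\label{total}
Let $\vD(n)$ be uniform on $\{0,\dots,n-1\}^K$. This is the totally asynchronous case. It is diffuse but not short.
\end{Exa}

\begin{Exa}
Let $K=3$ and $\vD(n)=(0,D,2D)$, with $D$ uniform on the powers of two below $\sqrt n$. This system is short and diffuse, although its support is sparse and one delay determines the others.
\end{Exa}

For any joint distribution $P$ of the $K$ inputs, let $I_S(P)=I(X_S\wedge Y|X_{S^c})$. This function of $P$ is continuous. It is also concave, since $H(Y|X_{S^c})$ is concave and $H(Y|X_{[K]})$ is linear. Let $\iP$ be the set of the functions $S\mapsto I_S(P)$ with $P$ a product distribution. Both $\iP$ and its convex hull $\conv\iP$ are compact.

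\begin{Def}
Let $\sigma(S)=H(U_S|U_{S^c})$, and
\begin{align*}
\Tu&=\max\{\tau:\ \text{some }\rho\in\iP\text{ satisfies }\tau\sigma(S)\le\rho(S)\text{ for all }S\},\\
\Tc&=\max\{\tau:\ \text{some }\rho\in\conv\iP\text{ satisfies }\tau\sigma(S)\le\rho(S)\text{ for all }S\}.
\end{align*}
\end{Def}

For $K=2$, $\Tc$ is the largest $\tau$ permitted by \eqref{sep}. By Carath\'eodory's theorem, $Q$ needs at most $2^K$ values in general. In the converses below we assume $\tau>0$ and consider only sets with $\sigma(S)>0$, since the other constraints are trivial.

\section{A general converse}

Fix $N\ge1$ and put $M=(N+1)n$. For a given delay vector $\vd$, let $\vY=(Y_0,\dots,Y_{M-1})$ and $\vX^{\vd}_S=(X^{\vd}_{S,t})_{0\le t<M}$, and define
\begin{equation}
J_S(\vd)=H(\vY|\vX^{\vd}_{S^c})-\sum_{t=0}^{M-1}H(Y_t|X^{\vd}_t).
\end{equation}
The first step is a version of the window argument of \cite{FK}.

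\begin{lemma}\label{fano}
Let the blocks $\vU_j$ be independent, with arbitrary distributions on $\mathcal U^m$. If block $j$ is decoded with error probability $\eps_j$ under the delay vector $\vd$, then
\[\sum_{j=1}^NH(\vU_{S,j}|\vU_{S^c,j})\le J_S(\vd)+\sum_{j=1}^N(1+\eps_jm\log|\mathcal U|).\]
\end{lemma}

\emph{Proof:} Let $\vU$ consist of the blocks $1,\dots,N$, and $\vU^{o}$ of all the others. No output outside $\vY$ is influenced by $\vU$. Given $\vU^o$, those outputs are therefore independent of $(\vU,\vY)$. By Fano's inequality, $H(\vU|\vY,\vU^o)$ is at most the last sum in the lemma.

The left side of the lemma equals $H(\vU_S|\vU_{S^c},\vU^o)$. It exceeds $H(\vU_S|\vY,\vU_{S^c},\vU^o)\le H(\vU|\vY,\vU^o)$ by
\[H(\vY|\vU_{S^c},\vU^o)-H(\vY|\vU,\vU^o).\]
This is at most $J_S(\vd)$, because $\vX^{\vd}_{S^c}$ is a function of $(\vU_{S^c},\vU^o)$ and the channel is memoryless. $\blacksquare$

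\medskip
For the memoryless source, Lemma \ref{fano} reads
\begin{equation}\label{fano2}
\frac{N}{N+1}\cdot\frac mn\Big(\sigma(S)-e(\vd)\log|\mathcal U|\Big)\le\frac{J_S(\vd)}{M}+\frac1n .
\end{equation}
For independent senders, $J_S(\vd)$ is bounded by a sum of terms $I_S(P)$ with product distributions $P$. For dependent senders this is false, but it becomes nearly true after averaging over many delays.

\begin{Thm}\label{conv}
There are numbers $\eta_r\to0$, depending only on $W$, with the following property. Let the variables $X_{k,s}$, $k\in[K]$, $s\in\mathbb Z$, have an arbitrary joint distribution. Let $\vd^1,\dots,\vd^r$ form a scattered set of $r$ vectors in $\{0,\dots,n-1\}^K$. Then some $\rho\in\conv\iP$ satisfies
\[\frac1{rM}\sum_{i=1}^rJ_S(\vd^i)\le\rho(S)+\eta_r\qquad\text{for all }S\subset[K].\]
\end{Thm}

\emph{Proof:} Put $\mu=\log\max_k|\mathcal X_k|$ and $p=r^{-1/(K+1)}$. Select each element of $[K]\times\{-M,\dots,3M-1\}$ with probability $p$, independently of each other and of everything else. Let $B$ be the selected set, $X_B=(X_{k,s})_{(k,s)\in B}$ and $V=(B,X_B)$. Let $P_{i,t,V}$ be the conditional distribution of $X^{\vd^i}_t$ given $V$, and let $\bar P_{i,t,V}$ be the product of its $K$ marginals.

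Revealing $V$ costs little, as $H(X_B|B)\le4KMp\mu$. For $\vd=\vd^i$ we have
\[H(\vY|\vX^{\vd}_{S^c})\le H(X_B|B)+\sum_tH(Y_t|X^{\vd}_{S^c,t},V),\]
while $H(Y_t|X^{\vd}_t)=H(Y_t|X^{\vd}_t,V)$. Hence
\begin{equation}\label{cost}
\frac1{rM}\sum_iJ_S(\vd^i)\le4Kp\mu+\frac1{rM}\sum_{i,t}\E\,I_S(P_{i,t,V}).
\end{equation}

Next we show that $P_{i,t,V}$ is close to $\bar P_{i,t,V}$ on average. Fix $k\ge2$ and $0\le s<2M$. Under $\vd^i$, the symbol $X_{k,s}$ meets the symbols of the first $k-1$ senders at the positions
\[Z_i=\{(l,\,s+d^i_l-d^i_k):\ l<k\}.\]
These sets lie in the range of $B$. They are pairwise disjoint, because the delay vectors are scattered. Thus the variables $\lambda_i=p^{-(k-1)}\mathbf 1\{Z_i\subset B\}$ are independent, with mean $1$ and variance at most $p^{-(K-1)}$.

For a fixed set $F$ of positions let $\varphi(F)=H(X_{k,s}|X_F)\in[0,\mu]$. The set $B\cup Z_i$ is distributed as $B$ conditioned on $Z_i\subset B$. Therefore
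\[I(X_{k,s}\wedge X_{Z_i}|V)=\E\varphi(B)-\E\varphi(B\cup Z_i)=\E\big[\varphi(B)(1-\lambda_i)\big].\]
Averaging over $i$ and using the Cauchy--Schwarz inequality,
\begin{equation}\label{pin}
\frac1r\sum_iI(X_{k,s}\wedge X_{Z_i}|V)\le\mu\,\E\Big|1-\frac1r\sum_i\lambda_i\Big|\le\mu\sqrt{\frac{p^{-(K-1)}}{r}}=\mu p .
\end{equation}
By the chain rule, the expected divergence is
\[\E\,D(P_{i,t,V}\|\bar P_{i,t,V})=\sum_{k=2}^KI\big(X_{k,t+d^i_k}\wedge(X_{l,t+d^i_l})_{l<k}\,\big|\,V\big).\]
Sum over $t$, and substitute $s=t+d^i_k$ in the $k$-th term. All terms are nonnegative, so the range of $s$ may be enlarged to $0\le s<2M$. Then \eqref{pin} gives
\[\frac1{rM}\sum_{i,t}\E\,D(P_{i,t,V}\|\bar P_{i,t,V})\le2Kp\mu .\]

By Pinsker's and Jensen's inequalities, the average of $\|P_{i,t,V}-\bar P_{i,t,V}\|_1$ is at most $2\sqrt{Kp\mu}$. Each $I_S$ is bounded and uniformly continuous. Hence replacing $P_{i,t,V}$ by $\bar P_{i,t,V}$ changes the right side of \eqref{cost} by at most a quantity that depends only on $W$ and $r$, and tends to $0$ as $r\to\infty$. The function $\rho(S)=\frac1{rM}\sum_{i,t}\E\,I_S(\bar P_{i,t,V})$ belongs to $\conv\iP$, which completes the proof. $\blacksquare$

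\begin{Cor}\label{cor}
If the delay system is diffuse, then $T\le\Tc$.
\end{Cor}

\emph{Proof:} Let $\tau$ be achievable. Fix $r$, put $a=r\binom K2$, and take a code with error at most $\eps$ and $m\ge(\tau-\eps)n$. Call $\vd$ good if $e(\vd)\le\sqrt\eps$. Under maximal error the whole support is good. Under average error the good vectors have probability at least $1-\sqrt\eps$. In both cases, for small $\eps$ and large $n$, the good vectors cannot be covered by $a$ alignments.

Take a maximal scattered set of good vectors. Each of its elements is covered by $\binom K2$ alignments, and by maximality these alignments cover all good vectors. So the set has at least $r$ elements. Apply \eqref{fano2} with $N=r$, and Theorem \ref{conv}, to $r$ of them. For some $\rho\in\conv\iP$ we get
\[\frac r{r+1}(\tau-\eps)\big(\sigma(S)-\sqrt\eps\log|\mathcal U|\big)\le\rho(S)+\eta_r+\frac1n .\]
Let $\eps\to0$ and $n\to\infty$, then $r\to\infty$, and use the compactness of $\conv\iP$. $\blacksquare$

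\section{Separate coding over known capacity regions}

Let $C$ be the set of vectors $\mathbf R\ge0$ such that, for some $\rho\in\iP$, $R(S)\le\rho(S)$ for all $S$. Define $\bar C$ in the same way with $\conv\iP$. Then $\bar C$ is the synchronous capacity region, and it is the convex hull of $C$.

A channel code is defined as in Section 2, with independent uniform messages in place of the words $\vU_{k,j}$. We say that $\mathbf R$ is supported if there is an $L$ with the following property. For every $\eps>0$ there are channel codes with arbitrarily large $n$, with message sets $|\mathcal M_k|\ge2^{n(R_k-\eps)}$, with an uninformed $L$-block decoder and with maximal error at most $\eps$.

\begin{lemma}\label{known}
(a) For every delay system, each $\mathbf R\in C$ is supported. (b) For a short delay system, each $\mathbf R\in\bar C$ is supported.
\end{lemma}

Part (a) is the direct part of \cite[Theorem 3]{FK}, whose maximal error is taken over all of $\{0,\dots,n-1\}^K$. Part (b) goes back to \cite{CMP}; a proof in the present model is given in the Appendix.

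\begin{Thm}\label{direct}
Separate coding achieves $\Tu$ for every delay system, and $\Tc$ for every short one.
\end{Thm}

\emph{Proof:} Let $\tau\sigma\le\rho$, with $\tau>0$ and with $\rho\in\iP$ or $\rho\in\conv\iP$ respectively. The function $\sigma(S)=H(U_{[K]})-H(U_{S^c})$ is supermodular. The function $\rho$ is submodular, since for independent inputs $I_S=\sum_{k\in S}H(X_k)-H(X_S|X_{S^c},Y)$. Both vanish at $\emptyset$. Frank's sandwich theorem \cite{Frank} (see also Han \cite{Han}) states that two such functions are separated by an additive one:
\[\tau\sigma(S)\le R(S)\le\rho(S)\qquad\text{for all }S.\]
In particular $\mathbf R\ge0$, and $\mathbf R$ is supported by Lemma \ref{known}.

Fix $0<\tau'<\tau$, take a channel code for $\mathbf R$ with a small $\eps$, and put $m=\lfloor\tau'n\rfloor$. Choose all values of the maps $g_k:\mathcal U_k^m\to\mathcal M_k$ independently and uniformly. Sender $k$ sends the messages $g_k(\vU_{k,j})$.

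For small $\eps$, the binning rate $\frac1m\sum_{k\in S}\log|\mathcal M_k|$ exceeds $\sigma(S)$ by a fixed margin whenever $\sigma(S)>0$. If $\sigma(S)=0$, no two source blocks of positive probability differ only within $S$. So by the random binning proof of the Slepian--Wolf theorem \cite{Cover}, the expected error of recovering $\vU_0$ from its $K$ messages tends to $0$.

The messages are dependent, so the channel code needs a further argument. Let $e'(g,\vd)$ be the probability that it decodes the messages of block $0$ wrongly. Only the blocks $|j|\le L$ affect this event. The number
\[q=(2L+1)^2\sum_k\sum_{\mathbf u}\Pr\{\vU_{k,0}=\mathbf u\}^2\]
is exponentially small in $m$, because no $U_k$ is constant. With probability at least $1-q$, each sender sees distinct source words in these $2L+1$ blocks. For such words the random maps produce independent uniform messages. Hence $\E\,e'(g,\vd)\le\eps+q$ for each $\vd$ in the support.

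Changing one value $g_k(\mathbf u)$ changes $e'(g,\vd)$ by at most $(2L+1)\Pr\{\vU_{k,0}=\mathbf u\}$. McDiarmid's inequality \cite{McD} gives
\[\Pr\{e'(g,\vd)>2\eps+q\}\le e^{-2\eps^2/q}.\]
There are at most $n^K$ delay vectors. So for large $n$ a single choice of the maps gives maximal error at most $4\eps$. Finally let $\tau'\to\tau$. $\blacksquare$

\begin{Rem}
By the sandwich theorem, $\Tu$ and $\Tc$ are the largest $\tau$ for which the Slepian--Wolf region, scaled by $\tau$, meets $C$ and $\bar C$ respectively. For any delay system the capacity region lies in $\bar C$, by \cite[Theorem 1]{FK}. Thus separate coding never exceeds $\Tc$.
\end{Rem}

\begin{Cor}\label{convexcase}
If $C$ is convex, then $T=\Tu=\Tc$ for every diffuse delay system.
\end{Cor}

\emph{Proof:} In this case $C=\bar C$, so $\Tu=\Tc$. Apply Corollary \ref{cor} and Theorem \ref{direct}. $\blacksquare$

\begin{Exa}
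In the example of \cite{CES}, $(U_1,U_2)$ is uniform on $\{(0,0),(0,1),(1,1)\}$, and $Y=X_1+X_2$ with inputs in $\{0,1\}$. Synchronous senders achieve $\tau=1$ without coding. Here $C$ is the pentagon $R_1,R_2\le1$, $R_1+R_2\le\frac32$. So every diffuse delay system gives $T=3/(2\log3)\approx0.946$.
\end{Exa}

\section{The totally asynchronous case}

Averaging over the delays is not enough to remove the convex hull. The types of the codewords may be correlated through the source, and may imitate a time sharing variable. We will condition on a long run of blocks whose codewords look alike. The probability of this run does not vanish with $n$, so the code must still work on it.

\begin{Thm}\label{totalthm}
In the totally asynchronous case (Example \ref{total}), $T=\Tu$ for every source and channel.
\end{Thm}

\emph{Proof:} By Theorem \ref{direct} only the converse is needed, and it suffices to consider average error. Let $\tau$ be achievable. Fix integers $N$ and $\Lambda$, and take a code with $n\ge\Lambda$, $m\ge(\tau-\eps)n$ and error at most $\eps$.

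For $\vx\in\mathcal X_k^n$, let $F_{\vx}(i,x)$ count the occurrences of the letter $x$ among the first $i$ symbols. The signature of $\vx$ is the array of the integers
\[\Big\lfloor\frac\Lambda nF_{\vx}\big(\lfloor hn/\Lambda\rfloor,x\big)\Big\rfloor,\qquad h\in[\Lambda],\ x\in\mathcal X_k .\]
If $\vx$ and $\vx'$ have the same signature, then $|F_{\vx}-F_{\vx'}|<n/\Lambda$ at the grid points. The difference changes by at most one per step, so
\begin{equation}\label{prefix}
|F_{\vx}(i,x)-F_{\vx'}(i,x)|\le3n/\Lambda\qquad\text{for all }i,x .
\end{equation}

The signatures of the $K$ codewords of a block take at most $\Gamma=(\Lambda+1)^{\Lambda\sum_k|\mathcal X_k|}$ joint values, and $\Gamma$ does not depend on $n$. Choose a value of probability at least $1/\Gamma$, and words $\vx_1^*,\dots,\vx_K^*$ having these signatures. Let $P_k$ be the type of $\vx^*_k$, and $P^*=P_1\times\dots\times P_K$. Condition on the event that all the blocks $0,\dots,N+1$ have the chosen signatures. The blocks stay independent, the delays stay independent of them, and the average error of each block is at most $\Gamma^{N+2}\eps$.

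First we bound the conditional source entropies. Let $\pi$ and $\pi'$ be the distributions of one of these blocks before and after conditioning. Then $\pi'\le\Gamma\pi$. Under $\pi$, the variable $\imath=-\log\pi(\vU_S|\vU_{S^c})$ has mean $m\sigma(S)$ and variance at most $c^2m$, where $c$ depends only on the source. By the chain rule for divergence,
\begin{equation}\label{tilt}
H_{\pi'}(\vU_S|\vU_{S^c})\ge\E_{\pi'}\imath-D(\pi'\|\pi)\ge m\sigma(S)-\Gamma c\sqrt m-\log\Gamma .
\end{equation}

Next we bound the channel term. Let $t=jn+i<M$ with $0\le i<n$. Given the codewords, the $K$ inputs at time $t$ are independent, since the delays are. The $k$-th input is a uniformly chosen symbol among the last $n-i$ symbols of the codeword $\vx$ of block $j$ and the first $i$ symbols of the codeword $\vx'$ of block $j+1$. It equals $x$ with probability
\[\frac1n\big(F_{\vx}(n,x)-F_{\vx}(i,x)+F_{\vx'}(i,x)\big).\]
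By \eqref{prefix} this is within $6/\Lambda$ of $P_k(x)$.

Let $P_{t,\vd}$ be the distribution of $X^{\vd}_t$ after conditioning. We have shown that $\|\E P_{t,\vD}-P^*\|_1\le6\sum_k|\mathcal X_k|/\Lambda$. By the concavity and uniform continuity of $I_S$,
\begin{equation}\label{chan}
\E J_S(\vD)\le\sum_t\E\,I_S(P_{t,\vD})\le\sum_tI_S(\E P_{t,\vD})\le M\big(I_S(P^*)+\omega_\Lambda\big),
\end{equation}
where $\omega_\Lambda$ depends only on $W$ and $\Lambda$, and tends to $0$ as $\Lambda\to\infty$.

Apply Lemma \ref{fano} to the conditioned source and average over the delays. With \eqref{tilt} and \eqref{chan} this gives
\[\frac N{N+1}\cdot\frac mn\Big(\sigma(S)-\frac{\Gamma c}{\sqrt m}-\frac{1+\log\Gamma}m-\Gamma^{N+2}\eps\log|\mathcal U|\Big)\le I_S(P^*)+\omega_\Lambda .\]
The product distribution $P^*$ is the same for all $S$. Let $\eps\to0$ and $n\to\infty$, and then $N,\Lambda\to\infty$. Since $\iP$ is compact, $\tau\le\Tu$. $\blacksquare$

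\section{Short delays}

\begin{Thm}\label{short}
Let the delay system be short.
\begin{enumerate}
\item[(a)] If it is diffuse, then $T=\Tc$ for every source and channel. In particular, this holds in the mildly asynchronous case (Example \ref{mild}).
\item[(b)] If it is not diffuse, then separation fails. More precisely, there are a source and a channel, depending only on $K$, such that $T\ge\Tc+\frac1{16a}$ whenever the condition of Definition \ref{diffuse} fails for $a$.
\end{enumerate}
\end{Thm}

\emph{Proof of part (a):} Combine Corollary \ref{cor} with Theorem \ref{direct}. $\blacksquare$

\medskip
\emph{Proof of part (b):} Let $U_1=\dots=U_K$ be one uniform bit, and put $\kappa=\binom K2$. The channel consists of $\kappa$ parallel adders, one for each pair $k<l$. Senders $k$ and $l$ each feed a symbol $\pm1$ to their adder, and the receiver sees all $\kappa$ sums. For $K=2$ this is the binary adder channel. Only $S=[K]$ has $\sigma(S)>0$. The largest entropy of a sum of two independent signs is $\frac32$, attained by uniform signs. Hence $\Tc=\frac32\kappa$.

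Along a sequence of blocklengths there are sets $\mathcal A$ of at most $a$ alignments that leave $\vD(n)$ uncovered with probability tending to $0$. In the case of maximal error this probability is $0$. We may assume that all alignments in $\mathcal A$ have $|\delta|\le b_n<n/2$. It suffices to find a code that makes no error for the covered vectors $\vd\in\{0,\dots,b_n\}^K$. The decoder will use the outputs at the times $0\le t<n-b_n$, which depend only on block $0$.

Put $\gamma=\frac1{4a}$. Draw a random tuple of codewords as follows, independently for the different adders. On the adder of $k<l$, sender $k$ uses a uniform word $\xi\in\{\pm1\}^n$. Given $\xi$, sender $l$ uses a word $\zeta$ with independent symbols and
\[\E[\zeta_s|\xi]=\gamma\sum_{\delta:\,(k,l,\delta)\in\mathcal A}\xi_{s-\delta},\]
the indices being taken modulo $n$. A sign with mean $v$ has entropy at least $1-v^2$. Hence the whole tuple has entropy at least $n(2\kappa-\gamma^2a)$.

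The mean of $\xi_{t+d_k}\zeta_{t+d_l}$ is $\gamma$ if $(k,l,d_l-d_k)\in\mathcal A$, and $0$ otherwise. So for a covered $\vd$, the number $z$ of zero sums seen by the decoder has mean at most $n(\kappa-\gamma)/2$. Generate each $\zeta_s$ from $\xi$ and one further independent random variable. Then $z$ is a function of $2\kappa n$ independent variables, and each of them changes it by at most $a+1$.

Let $\mathcal G$ be the set of tuples for which $z\le n(\kappa-\gamma)/2+n^{2/3}$ for all covered $\vd$. By McDiarmid's inequality and the union bound, the probability of $\mathcal G$ tends to $1$. The entropy of the tuple is at most $1+\log|\mathcal G|+2\kappa n\Pr\{\mathcal G^c\}$, so
\[\log|\mathcal G|\ge n(2\kappa-\gamma^2a)-o(n).\]

Call two tuples of $\mathcal G$ confusable if they give the same observed output under two covered delay vectors, equal or not. Given the output and a delay vector, a nonzero sum determines both of its inputs and a zero sum leaves two possibilities. Moreover, $2\kappa b_n$ input signs are not observed. Hence each tuple is confusable with at most
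\[n^{2K}\,2^{\,n(\kappa-\gamma)/2+n^{2/3}+2\kappa b_n}\]
tuples. Greedy selection gives $2^m$ pairwise non-confusable tuples, where
\[\frac mn\ge\frac32\kappa+\frac\gamma2-\gamma^2a-o(1)=\frac32\kappa+\frac1{16a}-o(1).\]
All senders see the same $m$ bits, so they can send the tuple indexed by these bits. $\blacksquare$

\begin{Rem}
For two senders and maximal error the criterion is especially simple. Separation holds for all sources and channels if and only if the number of possible relative delays tends to infinity, however slowly.
\end{Rem}

\section{Bounded delays}

For a fixed set of delays, joint coding can help by Theorem \ref{short}(b). We now show that the gain constructed there is of nearly the largest possible order. Let $\nu=\sum_k(|\mathcal X_k|-1)$, and let $\sigma_0$ be the smallest positive value of $\sigma$.

\begin{Thm}\label{bounded}
Let $\vD(n)$ be uniform on $\{0,\dots,b-1\}^K$, with $b$ fixed. For every source and channel,
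\[\Tc\le T\le\Tc+\frac{K\nu\log(b+1)}{\sigma_0\,b}.\]
For the source and channel of Theorem \ref{short}(b), $T\ge\Tc+\frac1{32b}$.
\end{Thm}

\emph{Proof:} The lower bounds follow from Theorems \ref{direct} and \ref{short}(b), since the $2b-1$ alignments $(1,2,\delta)$ with $|\delta|<b$ cover the support.

For the upper bound, let $\Delta$ be the set of $\vd\in\{0,\dots,b-1\}^K$ whose smallest component is $0$. Then $|\Delta|\le Kb^{K-1}$. Put $\ell(\vd)=b-\max_kd_k$, and for an integer $u$ let $G_{u,\vd}=\{u,\dots,u+\ell(\vd)-1\}$. The map
\begin{equation}\label{bij}
(\vd,t)\mapsto(t+d_1,\dots,t+d_K),\qquad\vd\in\Delta,\ t\in G_{u,\vd},
\end{equation}
is a bijection onto the cube $\{u,\dots,u+b-1\}^K$. In particular $\sum_{\vd\in\Delta}\ell(\vd)=b^K$.

Let $V_u$ consist of the types of the $K$ words $(X_{k,u},\dots,X_{k,u+b-1})$, and let $P_{V_u}$ be the product of these types. Then $H(V_u)\le\nu\log(b+1)$. Let $P_{t,\vd,V_u}$ be the conditional distribution of $X^{\vd}_t$ given $V_u$.

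Each time $0\le t<M$ lies in exactly $\ell(\vd)$ of the sets $G_{u,\vd}$ with $-b<u<M$. By Shearer's inequality \cite{CGFS}, $\ell(\vd)H(\vY|\vX^{\vd}_{S^c})$ is at most the sum over $u$ of the conditional entropies, given $\vX^{\vd}_{S^c}$, of the parts of $\vY$ in $G_{u,\vd}$. Reveal $V_u$ in the $u$-th term, as in the derivation of \eqref{cost}. This gives
\[\ell(\vd)J_S(\vd)\le\sum_{-b<u<M}\Big(H(V_u)+\sum_{t\in G_{u,\vd}}\E\,I_S(P_{t,\vd,V_u})\Big),\]
where nonnegative terms have been added for the times outside the window.

By \eqref{bij}, the average of $P_{t,\vd,V_u}$ over the $b^K$ pairs $(\vd,t)$ is exactly $P_{V_u}$. Sum over $\vd\in\Delta$ and use the concavity of $I_S$:
\[\sum_{\vd\in\Delta}\frac{\ell(\vd)}{b^K}J_S(\vd)\le(M+b-1)\Big(\rho(S)+\frac{K\nu\log(b+1)}b\Big).\]
Here $\rho(S)$ is the average of $\E\,I_S(P_{V_u})$ over $u$, so $\rho\in\conv\iP$.

A code with error at most $\eps$ has $e(\vd)\le b^K\eps$ for each $\vd\in\Delta$. Average \eqref{fano2} with the weights $\ell(\vd)/b^K$, let $\eps\to0$ and $n\to\infty$, and then $N\to\infty$. For an achievable $\tau$ we obtain $\rho\in\conv\iP$ with $\tau\sigma(S)\le\rho(S)+K\nu\log(b+1)/b$ for all $S$. The claim follows. $\blacksquare$

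\section{Interference that is not decoded}

The preceding results may suggest that unknown delays make any knowledge of another signal useless. This fails if the receiver need not recover that signal.

Consider the binary asynchronous Gel'fand--Pinsker channel of \cite{YSL2}. Let $A_i$, $i\in\mathbb Z$, be independent uniform bits. The sender sees its message and $A_1,\dots,A_n$. The outputs are
\[Y_i=X_i\oplus A_{i+d},\qquad i\in[n],\]
where the delay $d$ belongs to a finite set $\mathcal D$ and is unknown to both parties. The error must vanish for each $d\in\mathcal D$. In \cite{YSL2} the capacity was shown to be $\frac12$ for $\mathcal D=\{0,1\}$. For larger sets the rate $1/|\mathcal D|$ was shown to be achievable, and general multi-letter lower bounds were given.

\begin{Thm}
The capacity of this channel is $\frac12$ for every finite $\mathcal D$ with $|\mathcal D|\ge2$.
\end{Thm}

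\emph{Proof:} The converse is the argument of Khisti, Erez, Lapidoth and Wornell \cite{KELW}. Let $\vY$ and $\vY'$ be the outputs for two different delays, with the same message $\Theta$, input and sequence $A$. The word $\vY\oplus\vY'$ is uniform and independent of $\Theta$. By Fano's inequality, a reliable code of rate $R$ satisfies
\[2nR-o(n)\le I(\Theta\wedge\vY)+I(\Theta\wedge\vY')\le2n-H(\vY,\vY'|\Theta)\le n .\]

For the direct part we use time reversal, a device familiar from space-time coding \cite{LP}. Choose $2^{nR}$ independent uniform words. If $\mathbf v$ is the word of the message, send
\[X_i=v_i\oplus A_{n+1-i}.\]
Suppose that $i,i'\in[n]$ and $i+i'=n+1-d$. Then $Y_i\oplus v_i$ and $Y_{i'}\oplus v_{i'}$ both equal $A_{i+d}\oplus A_{i'+d}$. Hence
\[Y_i\oplus Y_{i'}=v_i\oplus v_{i'} .\]
With $b=\max_{d\in\mathcal D}|d|$, each delay gives at least $(n-b-1)/2$ such equations on disjoint pairs $i\ne i'$.

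The decoder looks for a word that satisfies all the equations of some delay in $\mathcal D$. The transmitted word always does. Any other word is independent of the output, and does so with probability at most $|\mathcal D|2^{-(n-b-1)/2}$. For $R<\frac12$, the expected sum of the errors over all delays therefore tends to $0$. $\blacksquare$

\section{Summary}

For correlated sources over a discrete memoryless AMAC, the transmission capacity is $\Tc$ under mild asynchronism and $\Tu$ under total asynchronism. Separate coding attains both. Among short delay systems, the diffuse ones are exactly those for which separation always holds. If $C$ is convex, separation holds for every diffuse system.

Some cases are not settled here. For a general diffuse system with delays proportional to $n$ and a non-convex $C$, we prove only $\Tu\le T\le\Tc$. For bounded delays, the upper and lower bounds on the largest gain differ by a factor of order $\log b$, and the exact value of $T$ is not determined. In particular, the synchronous problem is not solved by these methods.

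\section{Appendix - Proof of Lemma \ref{known}(b)}

We decode with respect to the mixture of the channels belonging to the different delays, as is usual for compound channels \cite{BBT}. Let $R(S)\le\rho(S)=\sum_q\alpha_qI_S(P^q)$, a finite convex combination with product distributions $P^q$. Fix $\eps>0$, put $R'_k=\max(R_k-4\eps,0)$, and give sender $k$ a codebook of $\lfloor2^{nR'_k}\rfloor$ words. Call a nonempty $S$ relevant if $R'_k>0$ for all $k\in S$. For such a set, $R'(S)\le\rho(S)-4\eps$.

Cut the $n$ positions into intervals of lengths $\alpha_qn+O(1)$. Draw all codeword symbols independently, those of sender $k$ in the $q$-th interval from the $k$-th marginal of $P^q$. The decoder uses $\vY=(Y_0,\dots,Y_{n-b_n-1})$. Let $W_{\vd}(\vy|\vx)$ be the channel from the codeword tuple of block $0$ to $\vY$, and let $\bar W$ be its average over $\vd\in\{0,\dots,b_n\}^K$. Averaging these over random codewords of the senders in $S$ gives $W_{\vd}(\vy|\vx_{S^c})$ and $\bar W(\vy|\vx_{S^c})$. The decoder looks for a unique message tuple whose codewords satisfy
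\begin{equation}\label{test}
\bar W(\vy|\vx)>2^{n(R'(S)+\eps)}\,\bar W(\vy|\vx_{S^c})\qquad\text{for all relevant }S.
\end{equation}

Let the delay vector be uniform for the moment. A wrong tuple differs from the true one exactly on some relevant $S$. By Markov's inequality it passes \eqref{test} with probability at most $2^{-n(R'(S)+\eps)}$. All wrong tuples together contribute at most $2^{K-n\eps}$.

For the true tuple, fix the delay vector $\vd$. We have $\bar W(\vY|\vX)\ge n^{-K}W_{\vd}(\vY|\vX)$. By Markov's inequality, $\bar W(\vY|\vX_{S^c})\le2^{n\eps}W_{\vd}(\vY|\vX_{S^c})$ except with probability $2^{-n\eps}$. The variable
\[\log\frac{W_{\vd}(\vY|\vX)}{W_{\vd}(\vY|\vX_{S^c})}\]
is a sum of independent, uniformly bounded terms. At all but $O(b_n+1)$ times, the $K$ inputs come from the same interval. So its mean is $n\rho(S)-o(n)$, uniformly in $\vd$. By Hoeffding's inequality it exceeds $n(\rho(S)-\eps)$ except with exponentially small probability. Since $n(\rho(S)-2\eps)-K\log n>n(R'(S)+\eps)$ for large $n$, the true tuple then passes \eqref{test}.

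Thus some codebooks have exponentially small error for a uniform delay vector. Their maximal error is at most $n^K$ times larger, so it also tends to $0$. $\blacksquare$

\end{document}
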